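\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A periodic four-manifold having no instanton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang-Mills theory, instanton, infinite connected sum, periodic metric, unique continuation}
\subjclass[2020]{53C07, 35B60}

\begin{abstract}
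Let $Y$ be a closed simply-connected oriented four-manifold.
We prove that the infinite connected sum $Y^{\sharp\Z}$ has a metric without non-flat instantons if and only if $b_+(Y)\geq1$.
The metric can then be chosen periodic, it excludes all compact structure groups at once, and it keeps this property after any change on a compact set.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{instanton} on an oriented Riemannian $4$-manifold is an anti-self-dual (ASD) connection $A$ whose energy $\int|F_A|^2$ is finite.
By a theorem of Taubes \cite{Taubes}, non-flat $SU(2)$ instantons exist whenever the manifold is closed.
Duncan--Hambleton \cite{DH} extended this to certain manifolds with cylindrical ends.
Tsukamoto \cite{Tsukamoto} discovered that it fails for general open manifolds.
He considered the connected sum $Y^{\sharp\Z}$ of infinitely many copies of a closed simply-connected $Y$ with $b_-(Y)=0$ and $b_+(Y)\geq1$.
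Starting from a periodic metric with long necks, he showed that a suitable perturbation on a compact set destroys all non-flat $SU(2)$ instantons.
We know of no later improvement of this result.

His perturbation breaks the periodicity, his transversality argument uses the group $SU(2)$, and his treatment of reducible connections uses $b_-(Y)=0$.
We remove these three restrictions, and show that the remaining hypothesis is necessary.

\begin{theorem}\label{thm:intro}
For a closed simply-connected oriented $4$-manifold $Y$ the following are equivalent.

\noindent (i) $b_+(Y)\geq1$.

\noindent (ii) Some Riemannian metric on $Y^{\sharp\Z}$ has no non-flat $SU(2)$ instanton.

\noindent (iii) The closed manifold $Y\sharp(S^1\times S^3)$ has a Riemannian metric whose universal cover $Y^{\sharp\Z}$ has no non-flat instanton, for any compact structure group.
\end{theorem}

The precise form of (iii), Theorem \ref{thm:main}, is a unique continuation theorem from infinity:
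an ASD connection which is defined only near one end, and has small curvature there, must be flat.
So the metric cannot acquire an instanton through any change on a compact set.

If periodicity is not required, the summands may vary and the rest of the manifold may be arbitrary.

\begin{theorem}\label{thm:generic}
Let $X$ be a connected oriented $4$-manifold containing a locally finite infinite family of disjoint compact domains $Z_j$.
Suppose that each $Z_j$ is the complement of an open ball in a closed simply-connected $Y_j$ with $b_+(Y_j)\geq1$.
Then a residual set of metrics on $X$, in the $C^\infty_{loc}$ topology, has no non-flat instanton for any compact structure group.
This set contains complete metrics.
\end{theorem}

\begin{remark}
In Theorem \ref{thm:main} we perturb a given metric in every period, whereas \cite{Tsukamoto} keeps it outside a compact set.
As in \cite{Tsukamoto}, the necks have to be long; we do not know whether a generic periodic metric with short necks has the same property.
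The converse of Theorem \ref{thm:generic} is proved here only for the manifolds $Y^{\sharp\Z}$.
\end{remark}

Here is a heuristic reason for Theorem \ref{thm:intro}.
Far out on an end, an instanton should be close to a solution of the linear equation $d^+a=0$ which is multiplied by a constant $z\in\C^*$ in each period.
Modulo exact forms, such \emph{Floquet solutions} form the kernel of an operator of index $-b_+(Y)$ depending holomorphically on $z$.
In a generic family, a kernel appears in complex codimension $1+b_+(Y)$.
Hence for $b_+(Y)\geq1$ no value of $z$ should occur, and an instanton has no possible rate of decay.

\section{Infinite connected sum}

\subsection{Construction}
We follow \cite[Section 2.1]{Tsukamoto}.
Let $\hat Y$ be the complement of two points in $Y$, with a metric $h$ having cylindrical ends.
Fix a smooth proper function $p:\hat Y\to\R$ such that $\{p<-1\}$ and $\{p>1\}$ are the oriented Riemannian products $(-\infty,-1)\times S^3$ and $(1,\infty)\times S^3$, with $p$ the first coordinate and $S^3$ the unit sphere.
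For $r>1$ the domain $K_r:=p^{-1}[-r,r]$ is simply-connected.

Let $T\geq20$.
Take copies of $\{|p|<T-1\}$ indexed by $n\in\Z$, and identify $(t,y)\in(1,T-1)\times S^3$ in each copy with $(t-T,y)$ in the next.
The result is $X=Y^{\sharp\Z}$, with a metric $g_0$ and a function $q$ equal to $p+nT$ on the $n$-th copy.
The shift $\gamma$ is an isometry with $q\circ\gamma=q+T$, and
\[ M:=X/\langle\gamma\rangle\cong Y\sharp(S^1\times S^3).\]
We regard $K_6$ as a subset of both $X$ and $M$, and put $X_+:=\{q>2\}$.

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Suppose $b_+(Y)\geq1$.
There is $T_0$ such that, for every $T\geq T_0$, the metric $g_0$ is a $C^\infty$ limit of $\gamma$-invariant metrics $g$ with the following property.
For every compact Lie group $G$, with an invariant norm on its Lie algebra, there is $\varepsilon>0$ such that every $g$-ASD $G$-connection $A$ over $X_+$ with
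\begin{equation}\label{eq:small}
\limsup_{q\to+\infty}|F_A|<\varepsilon
\end{equation}
is flat.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $g$ be as in Theorem \ref{thm:main}, and let $G$ be any compact Lie group.

\noindent (i) A connected oriented Riemannian $4$-manifold which contains an open set conformally equivalent to $(X_+,g)$, with its orientation, has no non-flat $G$-instanton.
This applies to every metric on $X$ equal to $g$ outside a compact set.

\noindent (ii) Every non-flat $g$-ASD $G$-connection on $X$ with bounded curvature satisfies
\[ \liminf_{R\to\infty}\frac1R\int_{0<q<R}|F_A|^2>0.\]
\end{corollary}

A faithful unitary representation reduces all our non-existence statements to $G=U(k)$, with $|\xi|^2=-\mathrm{tr}\,\xi^2$.
We make this reduction from now on.

\subsection{Ideas of the proof of Theorem \ref{thm:main}}
We perturb the conformal structure periodically and at random.
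Almost surely there is no Floquet solution, and then a small ASD connection decays faster than every exponential.
This alone is not a contradiction: elliptic equations on cylinders can have solutions with doubly exponential decay \cite{KLP}.

We therefore estimate the linearized equation with the weight $e^{\tau q}$, and show that almost surely the constant is at most $e^{C\tau}$ for large $\tau$, with $C$ \emph{independent of $T$}.
The nonlinear term is quadratic, so it doubles the rate of decay.
It follows that the curvature on the $n$-th copy of $Y$ is at most about $\exp(-2^{nT/C})$.
On the other hand, propagation of smallness shows that a non-zero curvature is at least about $\exp(-(CT)^n)$ there.
For large $T$ these two bounds are incompatible.

Several ingredients come from earlier work.
The Fourier--Laplace transform on periodic ends was brought into gauge theory by Taubes \cite{Taubes2}, and its relation to rapidly decaying solutions is studied in Kuchment \cite{Kuchment}.
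The pairing which measures the effect of a change of metric is that of Freed--Uhlenbeck \cite{FU}.
Lemma \ref{lem:wegner} is an estimate of the type introduced by Wegner \cite{Wegner}.
The idea of controlling small singular values of non-self-adjoint operators by random multiplicative perturbations appears in Sj\"ostrand \cite{Sjostrand}.

\textbf{Organization of the paper:}
Section \ref{sec:prelim} defines the perturbations and collects local estimates.
Section \ref{sec:linear} proves the weighted estimates, and Section \ref{sec:decay} deduces the upper bound on the curvature.
Section \ref{sec:proof} gives the lower bound and proves Theorem \ref{thm:main}.
Section \ref{sec:existence} treats $b_+(Y)=0$ and completes the proof of Theorem \ref{thm:intro}.
Section \ref{sec:generic} proves Theorem \ref{thm:generic}.

\section{Some preliminaries}\label{sec:prelim}

We use two standard facts throughout.
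The first is \emph{unique continuation} \cite{Aronszajn}: on a connected manifold, a closed (anti-)self-dual form, or the curvature of an ASD connection, vanishes if it vanishes on a non-empty open set.
The second is \emph{Uhlenbeck compactness} \cite[Section 4.4]{DK}: ASD connections of bounded energy, for a convergent sequence of metrics, have a subsequence which converges modulo gauge in $C^\infty_{loc}$ away from finitely many points.
Each of these points absorbs energy at least $8\pi^2$, and a finite energy ASD connection extends across an isolated singularity.

\subsection{Periodic perturbations of the conformal structure}\label{subsec:perturb}
The bundles $\Lambda^\pm$ and the norms refer to $g_0$, and $\norm{\cdot}$ is the $L^2$ norm.
A bundle map $\mu:\Lambda^-\to\Lambda^+$ with $|\mu|<1$ determines a conformal structure, whose ASD forms are the solutions of $w^+=\mu w^-$; see \cite[Section 3.1]{Tsukamoto}.

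Choose a closed ball in $(1,2)\times S^3\subset K_3$ with oriented conformal coordinates $x\in\R^4$, and let $B=\{|x|<1\}$ be its interior.
Fix $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ for $|x|\leq1/2$.
Choose constant bases of $\Lambda^\pm$ over $B$, orthonormal for the Euclidean metric, and let $E_{ll'}:\Lambda^-\to\Lambda^+$ be the elementary map taking the $l$-th basis vector to the $l'$-th.
For $i=(\alpha,l,l')\in I:=\Z_{\geq0}^4\times\{1,2,3\}^2$ and $s\in\cS:=[-1,1]^I$ put
\[ \mu_i:=c\,4^{-|\alpha|}\chi\,x^\alpha E_{ll'},\qquad \mu_s:=\sum_{i\in I}s_i\mu_i,\]
and extend these maps $\gamma$-periodically.
The constant $c>0$ is independent of $T$, and so small that $|\mu_s|\leq1/2$ and Lemma \ref{lem:local} (iii) below holds.
We give $\cS$ the product topology and the product $\mathbb P$ of the uniform probability measures.
The map $s\mapsto\mu_s$ is continuous into $C^\infty$, and $\cS$ is compact.

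Let $g_s$ be the metric with the conformal structure $\mu_s$ and the volume form of $g_0$.
Put
\[ L_sw:=w^+-\mu_sw^-.\]
The form $w-L_sw$ is $g_s$-ASD.
Hence every $g_s$-self-dual $\eta$ satisfies
\begin{equation}\label{eq:wedge}
\eta\wedge w=\eta^+\wedge L_sw .
\end{equation}
Also $|\eta^-|\leq|\eta^+|/2$, and $\eta^+\in\Lambda^+$ can be prescribed arbitrarily.

In Sections \ref{sec:prelim}--\ref{sec:proof}, the constants $C,C_1,C_2,\dots$ are \emph{independent of $T$, $s$ and the weight $\tau$}, unless we say otherwise.
A \emph{half-integer} is an element of $\Z+\frac12$.

\subsection{An estimate over the tube}

\begin{lemma}\label{lem:tube}
Let $\tau$ be a half-integer, and let $w$ be a compactly supported $2$-form on $\R\times S^3$ with $w,dw\in L^2$.
Then, for either sign,
\[ \norm{e^{\tau t}w}\leq C|\tau|\norm{e^{\tau t}w^\pm}+C\norm{e^{\tau t}dw}.\]
\end{lemma}
\begin{proof}
Write $w=dt\wedge e+*_3b$, where $e,b$ are $t$-dependent $1$-forms on $S^3$.
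Put $D=*_3d_3$ and $f=e\pm b$, so that $|f|=\sqrt2|w^\pm|$.
Then
\[ \dot b\pm Db=Df+v,\qquad |v|\leq|dw|,\qquad |d_3^*b|\leq|dw|.\]
On each slice, the exact part of $b$ is bounded in $L^2$ by $d_3^*b$.
On coexact forms the eigenvalues of $D$ are the integers $\lambda$ with $|\lambda|\geq2$ \cite{Folland}.
For the corresponding components, the Fourier transform in $t$ gives
\[ \norm{e^{\tau t}b_\lambda}\leq|{\pm\lambda}-\tau|^{-1}\norm{e^{\tau t}(\lambda f_\lambda+v_\lambda)}\leq4|\tau|\norm{e^{\tau t}f_\lambda}+2\norm{e^{\tau t}v_\lambda}.\]
Sum the squares over $\lambda$ and use $e=f\mp b$.
\end{proof}

\subsection{Local elliptic estimates}
Let $\Delta_s$ be the Hodge Laplacian of $g_s$, and put $P_r:=\{z\in\C^4\,|\,\max|z_j|<r\}$.

\begin{lemma}\label{lem:local}
(i) For every non-empty open set $V\subset K_5$ there are $\vartheta\in(0,1)$ and $C$ such that
\[ \norm{w}_{L^2(K_3)}\leq C\norm{w}_{L^2(V)}^{\vartheta}\norm{w}_{L^2(K_6)}^{1-\vartheta}\]
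for every vector-valued $2$-form $w$ on $K_6$ with $|\Delta_sw|\leq|w|+|\nabla w|$.

\noindent (ii) There is $r\in(0,1/2)$ such that every $2$-form $w$ on $B$ with $\Delta_sw=0$ and $dw=0$, which is $g_s$-self-dual or $g_s$-ASD, extends holomorphically from $\{|x|<r\}$ to $P_r$, with $\sup_{P_r}|w|\leq C\norm{w}_{L^2(B)}$.

\noindent (iii) If $c$ is small, then every $f\in L^2(K_6,\Lambda^+)$ is $L_sw$ for a closed form $w$ on $K_6$ with $\norm{w}\leq C\norm{f}$.
\end{lemma}
\begin{proof}
Part (i) is the usual propagation of smallness.
The operator $\Delta_s$ has scalar principal part, so the Carleman estimate \cite[Chapter VIII]{Hormander} applies to each component and gives a three-ball inequality.
One iterates it along chains of balls, as in \cite{ARRV}.
The constants are uniform because the metrics $g_s|_{K_6}$ form a compact family independent of $T$.

For (ii), the form $w$ solves an elliptic system on $\{|x|<1/2\}$ whose coefficients are determined algebraically by $\mu_s$.
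There $\mu_s$ is the restriction of a uniformly bounded holomorphic function on $P_1$.
The claim is therefore the analytic regularity estimate for elliptic systems \cite{MN}.

For (iii), extend the metric of $K_6$ to $Y$.
Harmonic self-dual forms on $Y$ restrict injectively to $Y\setminus K_6$.
So $f$ has an extension to $Y$, depending linearly and boundedly on $f$, which is orthogonal to all of them.
By Hodge theory this extension is $d^+a$ with $\norm{da}\leq C\norm{f}$.
This settles $s=0$, and a Neumann series gives the general case.
\end{proof}

\subsection{Moments of a product}

\begin{lemma}\label{lem:moment}
For $r\in(0,1/2)$ there are $\delta\in(0,r)$ and $C$ with the following property.
Let $f_1,f_2\in L^2(B)$ have norm at most $1$, and agree on $\{|x|<r\}$ with holomorphic functions on $P_r$ bounded by $1$.
Suppose $\sup_{|x|\leq\delta}|f_j|\geq e^{-N}$ for $j=1,2$, where $N\geq1$.
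Then, for some $\alpha$ with $|\alpha|\leq CN$,
\[ \Bigl|\int_B\chi\,x^\alpha f_1f_2\,dx\Bigr|\geq e^{-CN}.\]
\end{lemma}
\begin{proof}
Choose an integer $\ell$ with $(2/r)(1-r^2/16)^\ell\leq1/2$, and then $\delta\leq r/12$ with $(1-9\delta^2)^\ell\geq2^{-1/2}$.
Put $f=f_1f_2$.

\textbf{Step 1}: If $\phi$ is holomorphic and bounded by $1$ on $\{|z|<4\}$, and $z_0\in[-1,1]$, then
\[ \int_{-1}^1-\log|\phi(t)|\,dt\leq-C\log|\phi(z_0)|.\]
Indeed $-\log|\phi|$ is a positive superposition of Green and Poisson kernels of the disc, and the inequality holds uniformly for these kernels by Harnack's inequality.

Take points $x_j$ with $|x_j|\leq\delta$ and $|f_j(x_j)|\geq e^{-N}$.
Parametrize a line through both as $x_0+\delta ze$, where $x_0$ is its point nearest to $0$ and $|e|=1$.
Apply the inequality to $f_1$ and $f_2$ on this line, and add.
We get a point with $|x|\leq2\delta$ at which $|f|\geq e^{-CN}$.
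Since $|\nabla f|\leq C$ for $|x|\leq3\delta$, it follows that
$\int_{|x|<3\delta}|f|^2\geq e^{-C'N}$.

\textbf{Step 2}: Let $P$ be the Taylor polynomial of $f$ at $0$ of degree $m$.
By Cauchy's estimates, $|f-P|\leq16\cdot2^{-m}$ for $|x|\leq r/4$, and the absolute values of the coefficients of $P$ have sum at most $16(2/r)^m$.
Put $Q=\overline{P}\,(1-|x|^2)^{\ell m}$.
Then $|Q|\leq16\cdot2^{-m}$ for $r/4\leq|x|\leq1$.
Since $\norm{f}_{L^1(B)}\leq1$,
\[ \Bigl|\int_B\chi fQ\Bigr|\geq\int_{|x|<r/4}|f|^2(1-|x|^2)^{\ell m}-C2^{-m}\geq2^{-m/2}e^{-C'N}-C2^{-m}.\]
Take $m=\lceil C''N\rceil$ with $C''$ large.
The right side is then at least $e^{-CN}$.
The polynomial $Q$ has degree at most $CN$, and the absolute values of its coefficients have sum at most $e^{CN}$.
So one of its monomials has the required property.
\end{proof}

\subsection{A gauge for small curvature}

\begin{lemma}\label{lem:gauge}
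There are $\varepsilon_0$ and $C$, depending on $k$, with the following property.
A $g_s$-ASD $U(k)$-connection over $\{q\geq-10\}$ whose curvature satisfies $|F|\leq\varepsilon_0$ has a connection matrix $a$ over $\{q\geq0\}$ such that
\begin{equation}\label{eq:gauge}
|a(x)|+|\nabla a(x)|\leq C\norm{F}_{L^2(|q-q(x)|\leq10)}.
\end{equation}
\end{lemma}
\begin{proof}
We recall the argument of \cite[Section 4.2]{Tsukamoto}, which does not depend on the group.
Cover $\{q\geq0\}$ by a chain of domains $V_j$, each a translate of $K_3$ or a piece of tube of length between $3$ and $6$.
Arrange that only consecutive domains meet, and that they meet in tubes of length $1$.
Each $V_j$ is simply-connected.
Uhlenbeck's theorems therefore give a connection matrix $a_j$ on $V_j$ whose $C^2$ norm is bounded by a constant times the $L^2$ norm of $F$ on $V_j$ enlarged by a tube of length $1$ at each end; see \cite[Section 4.4]{DK} and \cite[Proposition 3.1]{Fukaya}.

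The transition functions satisfy $du_j=u_ja_j-a_{j+1}u_j$.
After multiplying the successive trivializations by constants, we have $u_j=\exp\xi_j$ with $\norm{\xi_j}_{C^3}\leq C(\norm{a_j}_{C^2}+\norm{a_{j+1}}_{C^2})$.
Cutting off $\xi_j$ across each overlap joins the trivializations.
\end{proof}

\section{Linear theory}\label{sec:linear}

From here to the end of Section \ref{sec:proof} we assume $b_+(Y)\geq1$.
This section proves the following.

\begin{proposition}\label{prop:linear}
There is $C_3$ such that, for every $T\geq20$, almost every $s\in\cS$ has the following properties.

\noindent (i) For every $\tau\geq0$ there is a constant $C(\tau,s,T)$ such that
\[ \norm{e^{\tau q}da}\leq C(\tau,s,T)\norm{e^{\tau q}L_sda}\]
for all $1$-forms $a$ with $e^{\tau q}a\in L^2_1(X)$.

\noindent (ii) For all sufficiently large $\tau$,
\[ \norm{e^{\tau q}da}\leq e^{C_3\tau}\norm{e^{(\tau+3)q}L_sda}\]
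for all $1$-forms $a$ supported in $\{q\geq0\}$ with $e^{(\tau+3)q}a\in L^2_1(X)$.
\end{proposition}

\subsection{The Floquet operators}
Let $\zeta=\tau+\sqrt{-1}\,\theta$ with $\tau>0$.
The operator
\[ d_\zeta:=e^{\zeta q}\,d\,e^{-\zeta q}=d-\zeta\,dq\wedge\]
acts on complex forms on $M$.
Its cohomology vanishes in degree $0$, because $e^{\zeta q}$ is not periodic.
It also vanishes in degree $1$.
Indeed, if $d_\zeta a=0$, then $e^{-\zeta q}a=d\phi$ on $X$ and $\gamma^*\phi-e^{-\zeta T}\phi$ is constant.
Since $e^{-\zeta T}\neq1$, adding a constant to $\phi$ makes $e^{\zeta q}\phi$ periodic.

Define
\[ \cE_\zeta:=d_\zeta L^2_1(M,\Lambda^1),\qquad
\cH_{\zeta,s}:=\{\eta\in\Omega^2(M)\,|\,\eta\text{ is $g_s$-self-dual},\ d_{-\zeta}\eta=0\}.\]
The space $\cE_\zeta$ is closed in $L^2$ and independent of $s$.
The elliptic complex $\Omega^0\to\Omega^1\to\Omega^+$ with differentials $d_\zeta$ and $L_sd_\zeta$ has Euler characteristic $1-b_1(M)+b_+(M)=b_+(Y)$.
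So $L_s:\cE_\zeta\to L^2(M,\Lambda^+)$ is Fredholm of index $-b_+(Y)$.
By (\ref{eq:wedge}) and Stokes' theorem, its cokernel is dual to $\cH_{\zeta,s}$.
In particular
\begin{gather}
\int_M\eta^+\wedge L_sw=0\qquad(\eta\in\cH_{\zeta,s},\ w\in\cE_\zeta),\label{eq:orth}\\
\dim\cH_{\zeta,s}=\dim\ker(L_s|_{\cE_\zeta})+b_+(Y).\label{eq:index}
\end{gather}
Put
\[ \sigma(\zeta,s):=\inf\{\norm{L_sw}\,|\,w\in\cE_\zeta,\ \norm{w}=1\}.\]
It is positive exactly when the kernel is zero, and it has period $2\pi/T$ in $\theta$.

For $\zeta$ near a given $\zeta_0$, the operator $d_{\zeta_0}^*d_\zeta$ on functions is invertible.
Hence $d_\zeta$ is an isomorphism from the fixed space $W:=\ker d_{\zeta_0}^*\subset L^2_1(M,\Lambda^1)$ onto $\cE_\zeta$.
Thus we may study $L_s|_{\cE_\zeta}$ through $L_sd_\zeta|_W$, which depends holomorphically on $\zeta$ and on $\mu_s$, regarded as a complex $L^\infty$ section.
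This also shows that $\sigma$ is continuous.

\subsection{Non-existence of Floquet solutions}

\begin{lemma}\label{lem:floquet}
For almost every $s$, we have $\sigma(\zeta,s)>0$ for all $\zeta$ with $\tau>0$.
\end{lemma}
\begin{proof}
For $m\geq1$ let $\Sigma_m$ be the set of $(\zeta,s)$ at which the kernel has dimension $m$.
It is locally closed, hence $\sigma$-compact.
It suffices to show that each $(\zeta_0,s_0)\in\Sigma_m$ has a compact neighborhood in $\Sigma_m$ whose projection to $\cS$ is a null set.

By Lyapunov--Schmidt reduction, $\Sigma_m$ is locally the zero set of a holomorphic function $\Psi(\zeta,\mu_s)$ with values in the linear maps from the kernel to the cokernel at $(\zeta_0,s_0)$.
At this point $\partial\Psi/\partial s_i$ is the pairing
\[ (w,\eta)\mapsto-\int_M\eta^+\wedge\mu_iw^-.\]
Fix $w\neq0$ in the kernel.
If the pairing vanishes for some $\eta$ and all $i$, then $\chi\,\eta^+\otimes w^-=0$, because polynomials are dense.
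The forms $e^{-\zeta_0q}w$ and $e^{\zeta_0q}\eta$ are closed on $X$, so unique continuation gives $\eta=0$.

By (\ref{eq:index}), $\dim\cH_{\zeta_0,s_0}\geq2$.
Hence two components of $\Psi$ have non-zero Jacobian with respect to two coordinates $s_i,s_{i'}$.
By the implicit function theorem, $\Sigma_m$ is locally contained in a graph
\[ (s_i,s_{i'})=\psi(\zeta,s')\in\C^2,\]
where $s'$ denotes the other coordinates and $\psi$ is holomorphic for $\zeta$ in a disc.
Fix $s'$.
Either $\psi$ is constant in $\zeta$, or one of its components is real only on a countable union of smooth arcs and points.
In both cases the values of $\psi$ in $\R^2$ form a set of area zero.
Fubini's theorem finishes the proof.
\end{proof}

\subsection{The effect of the perturbations}
We need a quantitative form of the non-degeneracy just used.

\begin{lemma}\label{lem:effect}
There is $C_1$ such that the following holds for all large half-integers $\tau$, uniformly in $T$, $\theta$ and $s$.
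Let $w\in\cE_\zeta$ and $\eta\in\cH_{\zeta,s}$ have norm $1$, and suppose $\norm{L_sw}\leq e^{-C_1\tau}$.
Then there is $i=(\alpha,l,l')$ with $|\alpha|\leq C_1\tau$ and
\[ \Bigl|\int_M\eta^+\wedge\mu_iw^-\Bigr|\geq e^{-C_1\tau}.\]
\end{lemma}
\begin{proof}
We assume $C_1\geq11$.
The constants $C$ below do not depend on $C_1$.
The forms $w':=e^{-\zeta q}w$ and $\eta':=e^{\zeta q}\eta$ are closed on $X$.

\textbf{Step 1}: Neither form is concentrated on the neck.
Let $\beta(t)$ be supported in $(2,T-2)$ and equal to $1$ on $[3,T-3]$, with $|\beta'|\leq2$.
On this neck $\mu_s=0$.
Lemma \ref{lem:tube}, applied to $\beta w'$, gives
\[ \norm{\beta w}\leq C\tau\norm{L_sw}+C\norm{w}_{L^2(K_3)}.\]
Hence $\norm{w}_{L^2(K_3)}\geq1/C$.
Applied to $\beta\eta'$ with the weight $e^{-\tau t}$ and the other sign, the lemma gives $\norm{\eta}_{L^2(K_3)}\geq1/C$.

\textbf{Step 2}: By Lemma \ref{lem:local} (iii) there is a closed form $w_1$ on $K_6$ with
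\[ L_sw_1=L_sw',\qquad\norm{w_1}\leq Ce^{(6-C_1)\tau}.\]
Then $w_0:=w'-w_1$ is closed and $g_s$-ASD.
Both $w_0$ and $\eta'$ are $g_s$-harmonic on $K_6$.
They have norm at most $2e^{6\tau}$ on $K_6$, and at least $e^{-4\tau}$ on $K_3$.

Take $r$ from Lemma \ref{lem:local} (ii) and $\delta$ from Lemma \ref{lem:moment}.
By Lemma \ref{lem:local} (i), both forms have norm at least $e^{-C\tau}$ on $\{|x|<\delta\}$.
Since $|\mu_s|\leq1/2$, the same is true of some component $(w_0^-)_l$ and some component $(\eta'^+)_{l'}$.
After multiplication by $e^{-7\tau}$, these two functions satisfy the hypotheses of Lemma \ref{lem:moment} with $N=C\tau$.
So for some $\alpha$ with $|\alpha|\leq C\tau$, and $i=(\alpha,l,l')$,
\[ \Bigl|\int_B\eta'^+\wedge\mu_iw_0^-\Bigr|\geq e^{-C\tau}.\]
Replacing $w_0$ by $w'$ changes the integral by at most $Ce^{(12-C_1)\tau}$, and $\eta'^+\wedge\mu_iw'^-=\eta^+\wedge\mu_iw^-$.
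Now take $C_1$ large.
\end{proof}

\subsection{Small singular values are rare}

\begin{lemma}\label{lem:wegner}
There is $C_2$ such that, for all large half-integers $\tau$, all $\theta$ and all $\epsilon>0$,
\[ \mathbb P\{s\,|\,\sigma(\zeta,s)<\epsilon\}\leq e^{C_2\tau}\epsilon .\]
\end{lemma}
\begin{proof}
Put $\kappa=e^{-C_1\tau}$.
We take $C_2\geq C_1$, so we may assume $\epsilon\leq\kappa$.
Let $S_i$ be the set of $s$ for which there are $w\in\cE_\zeta$ and $\eta\in\cH_{\zeta,s}$, of norm at most $1$, with
\[ \norm{L_sw}\leq\epsilon,\qquad\Bigl|\int_M\eta^+\wedge\mu_iw^-\Bigr|\geq\kappa.\]
It is closed, by weak compactness for $w$ and elliptic estimates for $\eta$.
We have $\cH_{\zeta,s}\neq0$ by (\ref{eq:index}).
So Lemma \ref{lem:effect} shows that $\{\sigma<\epsilon\}$ is covered by at most $9(C_1\tau+1)^4$ of the sets $S_i$.

Fix $i$ and all the coordinates of $s$ except $s_i$.
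Put
\[ m:=\lceil e^{4\tau}/\kappa\rceil,\qquad\rho:=4(m+1)\epsilon/\kappa.\]
We claim that this slice of $S_i$ does not contain $m+1$ points at mutual distances at least $\rho$.
Suppose that $t_0,\dots,t_m$ are such values of $s_i$, with corresponding forms $w_j,\eta_j$.
Consider the matrix
\[ G_{jn}:=\int_M\eta_j^+\wedge\mu_iw_n^-\qquad(0\leq j,n\leq m).\]
Its diagonal entries have modulus at least $\kappa$.
Writing $L_t$ for the operator at $s_i=t$, we get from (\ref{eq:orth})
\[ 0=\int_M\eta_j^+\wedge L_{t_j}w_n=\int_M\eta_j^+\wedge L_{t_n}w_n+(t_n-t_j)G_{jn}.\]
So the off-diagonal entries have modulus at most $\epsilon/\rho=\kappa/4(m+1)$.

Next we approximate $G$ by a matrix of rank at most $m$.
We can write $G_{jn}=\int_B\phi_j\wedge e^{-\zeta q}w_n$, where $\phi_j$ is obtained by applying the transpose of $\mu_i$ to $e^{\zeta q}\eta_j^+$.
The form $e^{\zeta q}\eta_j$ is harmonic on $K_3$, with norm at most $e^{3\tau}$.
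Hence $\phi_j$ is compactly supported in $B$ and $\norm{\phi_j}_{C^8}\leq Ce^{3\tau}$.
Truncating Fourier series on a cube containing $B$, we approximate all the $\phi_j$ by elements of one space of dimension at most $m$, with $L^2$ error at most $Ce^{3\tau}m^{-2}$.
Also $\norm{e^{-\zeta q}w_n}_{L^2(B)}\leq1$, since $q>0$ on $B$.
This gives a matrix $G'$ of rank at most $m$ with
\[ |G'_{jn}-G_{jn}|\leq Ce^{3\tau}m^{-2}\leq\kappa/4(m+1)\]
for large $\tau$.
But then $G'$ is strictly diagonally dominant, so it has rank $m+1$.
This contradiction proves the claim.

The slice is therefore covered by $m$ intervals of length $2\rho$.
By Fubini's theorem $\mathbb P(S_i)\leq m\rho\leq e^{C\tau}\epsilon$.
Summing over $i$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}
For a form $w$ on $X$ define a form on $M$ by
\[ \hat w(\zeta):=\sum_{n\in\Z}(\gamma^n)^*(e^{\zeta q}w).\]
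This transform commutes with $L_s$, and takes $da$ to $d_\zeta\hat a\in\cE_\zeta$.
Write $\langle\,\cdot\,\rangle$ for the mean over $\theta\in[0,2\pi/T]$.
Then $\norm{e^{\tau q}w}^2=\langle\norm{\hat w(\zeta)}^2\rangle$.

(i) For $\tau>0$ the estimate follows from Lemma \ref{lem:floquet} and the continuity of $\sigma$.
For $\tau=0$, Stokes' theorem gives $\norm{d^+a}=\norm{d^-a}$, and we use $|\mu_s|\leq1/2$.

(ii) By Lemma \ref{lem:wegner}, the expectation of $\sigma(\zeta,s)^{-1/2}$ is at most $2e^{C_2\tau/2}$.
Markov's inequality and the Borel--Cantelli lemma show that, for almost every $s$,
\begin{equation}\label{eq:mean}
\langle\sigma(\zeta,s)^{-1/2}\rangle\leq e^{C_2\tau}\quad\text{for all large half-integers }\tau.
\end{equation}
Let $w=da$ be supported in $\{q\geq0\}$, with $e^{(\tau+1)q}a\in L^2_1$.
Write $\norm{\cdot}_n$ for the $L^2$ norm on $\{nT\leq q\leq(n+1)T\}$.
The series
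\[ \Phi(z):=\sum_{n\geq0}z^n(\gamma^n)^*(e^{\tau q}w)\big|_{\{0\leq q\leq T\}}\]
is an $L^2$-valued holomorphic function near the closed unit disc.
For $z=e^{\sqrt{-1}\,\theta T}$ we have
\[ \norm{\Phi(z)}=\norm{\hat w(\zeta)}\leq\sigma(\zeta,s)^{-1}\sum_{n\geq0}\norm{e^{\tau q}L_sw}_n\leq2\sigma(\zeta,s)^{-1}\norm{e^{(\tau+1)q}L_sw}.\]
The function $\norm{\Phi}^{1/2}$ is subharmonic, and the Poisson kernel is at most $3$ for $|z|\leq1/2$.
So (\ref{eq:mean}) and Cauchy's estimate on $|z|=1/2$ give
\[ 2^{-n}\norm{e^{\tau q}w}_n\leq18\,e^{2C_2\tau}\norm{e^{(\tau+1)q}L_sw}.\]
Multiplying by $2^ne^{-nT}$ and summing, we obtain
\[ \norm{e^{(\tau-1)q}w}\leq36\,e^{2C_2\tau}\norm{e^{(\tau+1)q}L_sw}.\]
For a large real $\tau'$, apply this with a half-integer $\tau\in[\tau'+1,\tau'+2]$.
This proves (ii) with $C_3=3C_2$.
\qed

\section{Decay estimate of ASD connections}\label{sec:decay}

Fix $T$, and fix $s$ as in Proposition \ref{prop:linear}.
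That proposition applies componentwise to Lie algebra valued forms.
Let $A$ be a $g_s$-ASD $U(k)$-connection over $X_+$ satisfying (\ref{eq:small}), where $\varepsilon\leq\varepsilon_0$ will be chosen independently of $A$.
After translating by a power of $\gamma$, we may assume that $A$ is defined on $\{q\geq-10\}$ and that its curvature $F$ satisfies $|F|\leq\varepsilon$ there.
Let $a$ be the connection matrix of Lemma \ref{lem:gauge}.
Put
\[ \cN(\tau):=\norm{e^{\tau q}F}_{L^2(q\geq-10)},\qquad m_n:=-\log\norm{F}_{L^2(\gamma^nK_3)}.\]
Let $\beta=\beta(q)$ be a cut-off function equal to $0$ for $q\leq0$ and to $1$ for $q\geq1$.

\begin{lemma}\label{lem:super}
If $\varepsilon$ is small enough, then $\cN(\tau)<\infty$ for every $\tau$.
\end{lemma}
\begin{proof}
Since $F$ is bounded, $\tau_*:=\sup\{\tau\,|\,\cN(\tau)<\infty\}$ is non-negative.
Suppose that it is finite.
For $0<\delta<1$ and $R\geq20$ put
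\[ \psi:=e^{\delta\min(q,\,2R-q)},\qquad\phi:=e^{\tau_*q}\psi.\]
Then $\phi F\in L^2$, and $\phi\beta a\in L^2_1$ by (\ref{eq:gauge}).
We have
\[ d(\psi\beta a)=\psi\beta F+d(\psi\beta)\wedge a-\psi\beta\,a\wedge a,\qquad L_sF=0.\]
Apply Proposition \ref{prop:linear} (i) to $\psi\beta a$, with the exponent $\tau_*$, and then use (\ref{eq:gauge}).
We get
\[ \norm{\phi\beta F}\leq C_*\Bigl(\delta+\sup_{q\geq0}|a|\Bigr)\norm{\phi\beta F}+O(1).\]
Here $C_*$ depends only on $\tau_*,s,T,k$, and the term $O(1)$ is bounded independently of $R$.

We can arrange that $C_*\sup|a|\leq1/4$.
If $\tau_*=0$, this is our choice of $\varepsilon$.
If $\tau_*>0$, then $a$ tends to zero at infinity, and it suffices to translate $A$ further; this does not change $\tau_*$.
Take $\delta$ with $C_*\delta\leq1/4$, and let $R\to\infty$.
We find $\cN(\tau_*+\delta)<\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
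There is $C_5$, independent of $T$, $s$, $k$ and $A$, such that $m_n\geq\frac12\,2^{nT/C_5}$ for all large $n$.
\end{proposition}
\begin{proof}
By (\ref{eq:gauge}), for $\tau\geq0$,
\[ \norm{e^{\tau q}a}_{L^2(q\geq0)}+\sup_{q\geq0}e^{\tau q}|a|\leq Ce^{10\tau}\cN(\tau).\]
Hence
\[ \norm{e^{2\tau q}a\wedge a}_{L^2(q\geq0)}\leq Ce^{20\tau}\cN(\tau)^2,\]
where $C$ depends on $k$.
We have $d(\beta a)=\beta F+d\beta\wedge a-\beta a\wedge a$ and $L_sF=0$.
By Lemma \ref{lem:super} we may apply Proposition \ref{prop:linear} (ii) to $\beta a$.
For large $\tau$ this gives
\[ \cN(\tau)\leq e^{C_4\tau}\Bigl(1+\cN\bigl(\tfrac{\tau+3}2\bigr)^2\Bigr),\qquad C_4:=C_3+12.\]
The multiplicative constants which depend on $k$ or $A$ have been absorbed into a factor $e^\tau$.

Put $\tau_j=2^j+3$ and $\ell_j=\log(1+\cN(\tau_j))$.
Since $(\tau_j+3)/2=\tau_{j-1}$, we have $\ell_j\leq2\ell_{j-1}+2C_42^j$ for large $j$.
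Therefore $\ell_j\leq3C_4\,j\,2^j$ for large $j$.
On $\gamma^nK_3$ we have $q\geq nT-3$, so
\[ m_n\geq\tau_j(nT-3)-\ell_j.\]
Take $j=\lfloor nT/6C_4\rfloor$.
Then $m_n\geq2^j(nT/2-3)\geq2^j$ for large $n$.
Thus $C_5=6C_4$ will do.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the notation of Section \ref{sec:decay}.
Let $\vartheta$ be the exponent in Lemma \ref{lem:local} (i) for $V=(4,5)\times S^3$.
It is independent of $T$, $s$ and $k$.

\begin{lemma}\label{lem:lower}
If $A$ is not flat, then $m_n=O((T/\vartheta)^n)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
By unique continuation, the $m_n$ are finite.
By Lemma \ref{lem:super} and (\ref{eq:gauge}), the $C^1$ norm of $a$ and the $L^2$ norm of $F$ over $\{q\geq nT-6\}$ tend to zero.
Let $n$ be large, and use the coordinate $t=q-nT\in(2,T-2)$ on the $n$-th neck.
There $F^+=0$ and $dF=-[a\wedge F]$.

Apply Lemma \ref{lem:tube}, with a half-integer $\tau>0$, to $F$ multiplied by the cut-off function from Step 1 of the proof of Lemma \ref{lem:effect}.
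The term containing $a$ is absorbed by the left side, uniformly in $\tau$.
The derivative of the cut-off is supported in $[2,3]$ and $[T-3,T-2]$, and the second piece lies in $\gamma^{n+1}K_3$.
Hence
\[ e^{4\tau}\norm{F}_{L^2(\gamma^nV)}\leq C\bigl(e^{3\tau}+e^{(T-2)\tau}e^{-m_{n+1}}\bigr).\]
Choose $\tau$ with $m_{n+1}/T-1<\tau\leq m_{n+1}/T$.
Then $\norm{F}_{L^2(\gamma^nV)}\leq Ce^{-m_{n+1}/T}$.

The curvature is harmonic for the Laplacian coupled to $A$, and $a$ is small in $C^1$.
So $|\Delta_sF|\leq|F|+|\nabla F|$ on $\gamma^nK_6$.
Lemma \ref{lem:local} (i) now gives $e^{-m_n}\leq Ce^{-\vartheta m_{n+1}/T}$, that is,
\[ m_{n+1}\leq(T/\vartheta)(m_n+\log C).\]
The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $T_0\geq20$ so that $2^{T/C_5}>T/\vartheta$ for all $T\geq T_0$.
Let $T\geq T_0$, and let $s$ be as in Proposition \ref{prop:linear}.
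For a non-flat $A$, Proposition \ref{prop:upper} and Lemma \ref{lem:lower} contradict each other.
So $g=g_s$ has the required property for every $k$.
A set of full measure is dense in $\cS$, so $g_s$ can be taken arbitrarily $C^\infty$-close to $g_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) The ASD equation and the energy are conformally invariant.
Since $g$ is periodic, a finite energy ASD connection on $X_+$ satisfies $|F_A|\to0$ as $q\to\infty$, by Uhlenbeck compactness applied to its translates.
So it is flat on $X_+$, and then everywhere by unique continuation.

(ii) Let $J$ be the set of integers $n$ such that $|F_A|\geq\varepsilon/2$ somewhere on $\{nT\leq q\leq(n+1)T\}$.
By Theorem \ref{thm:main}, $J$ is unbounded above.
We claim that the gaps between its consecutive elements are bounded.
Otherwise, translate the left end points of longer and longer gaps to $0$.
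Since the curvature is bounded, a subsequence converges to a non-flat ASD connection on $X$ with $|F|\leq\varepsilon/2$ on $\{q>T\}$.
This contradicts Theorem \ref{thm:main}.
Finally, $\nabla_AF_A$ is bounded by elliptic regularity, so each $n\in J$ contributes a definite amount of energy.
\end{proof}

\section{Existence of instantons when $b_+(Y)=0$}\label{sec:existence}

The idea of obtaining an instanton on an open manifold as a limit of charge one instantons on closed manifolds appears in Etesi \cite{Etesi}.
We use a degree argument to keep the limit from being flat.

\begin{proposition}\label{prop:existence}
If $b_+(Y)=0$, then every Riemannian metric $g$ on $X=Y^{\sharp\Z}$ has a non-flat $SU(2)$ instanton of energy at most $8\pi^2$.
\end{proposition}
\begin{proof}
Closing $X_n:=\{|q|\leq nT+2\}$ with two balls gives a simply-connected manifold $M_n$ with $b_+(M_n)=0$.
Choose generic metrics $g_n$ on $M_n$ which converge to $g$ on compact subsets of $X$.

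We use the following theorem of Donaldson \cite{Donaldson83} and Freed--Uhlenbeck \cite{FU}.
The moduli space of $g_n$-ASD $SU(2)$-connections with $c_2=1$ has a compactification $\overline{\mathcal M}_n$ which is a $5$-manifold with boundary $M_n$, except at finitely many interior points whose neighborhoods are cones on $\C P^2$.
The probability measure $\nu_A:=|F_A|^2d\mathrm{vol}/8\pi^2$ extends weakly continuously to $\overline{\mathcal M}_n$, and its value at a boundary point $x$ is the Dirac measure at $x$.

Fix a ball $B_0$ in the interior of $X_0$.
Let $\phi:M_n\to S^4\subset\R^5$ be a map of degree one which is constant outside $B_0$ and independent of $n$ on $B_0$.
The map
\[ b:\overline{\mathcal M}_n\to\R^5,\qquad b(A):=\int\phi\,d\nu_A,\]
equals $\phi$ on the boundary.
The mod $2$ fundamental class of $M_n$ bounds in $\overline{\mathcal M}_n$, so $\phi$ has no extension to a map $\overline{\mathcal M}_n\to S^4$.
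Therefore $b(A_n)=0$ for some ASD connection $A_n$.

Pass to an Uhlenbeck limit on $X$.
If energy concentrates at a point $x\in X$, then all of it does, and $b(A_n)\to\phi(x)\neq0$.
So the convergence is smooth on compact sets.
If the limit were flat, then $\nu_{A_n}(B_0)\to0$, and $b(A_n)$ would tend to the value of $\phi$ outside $B_0$, which is again non-zero.
Hence the limit is a non-flat instanton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Corollary \ref{cor:main} (i) shows that (i) implies (iii).
Clearly (iii) implies (ii), and Proposition \ref{prop:existence} shows that (ii) implies (i).
\end{proof}

\section{Non-periodic connected sums}\label{sec:generic}

\subsection{The constraint imposed by a small summand}
The next lemma is a form of the obstruction to gluing studied by Taubes \cite{Taubes} and Donaldson \cite{Donaldson86}.
We give a direct proof which is valid for all $U(k)$.

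Let $Y$ be closed and simply-connected with $b_+(Y)\geq1$.
Choose a metric on $Y$ which is Euclidean on a ball, and a non-zero harmonic self-dual form $\omega$.
By unique continuation, $\omega(y)\neq0$ at some point $y$ of the ball.
After scaling, we have oriented Euclidean coordinates $u$, $|u|<2$, centered at $y$, and $|\omega(y)|=1$.

Let $D\subset\R^4$ be a ball centered at $0$, and let $\xi$ be a constant ASD form of length $1$.
Choose an orientation-reversing $R\in O(4)$ with $R^*\omega(y)=\xi$, and put $\iota(x)=x/|x|^2$.
For small $r>0$, the identification $u=rR\iota(x)$ joins $\{x\in D\,|\,|x|\geq r\}$ conformally to $Z:=Y\setminus\{|u|<1\}$.
Denote the result by $D\sharp_{r,\xi}Y$.
The form $\omega_r:=r^{-2}\omega$ is closed and self-dual on it, and converges to $\iota^*\xi$ on $D\setminus\{0\}$ as $r\to0$.

\begin{lemma}\label{lem:summand}
There is $\varepsilon_1>0$, depending only on $k$, with the following property.
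Let $A_r$ be ASD $U(k)$-connections on $D\sharp_{r,\xi}Y$ of energy at most $\varepsilon_1$, for a sequence $r\to0$.
If they converge on $D\setminus\{0\}$ to an ASD connection $A$ over $D$, then $\langle F_A(0),\xi\rangle=0$ in the Lie algebra.
\end{lemma}
\begin{proof}
We may shrink $D$.
Use the cylindrical metric on the neck, with coordinate $t=-\log|x|$, and a fixed metric on $Z$.
Constants may now depend on $Y$ and $D$, but not on $r$.

Take $\varepsilon_1<4\pi^2$.
A subsequence converges on $Y\setminus\{y\}$ to an instanton which extends over $Y$.
Its energy lies in $4\pi^2\Z$ by Chern--Weil theory, so it is flat.
Thus the curvature of $A_r$ tends to zero on $Z$, and on the neck it is small in terms of $\varepsilon_1$ alone.
The proof of Lemma \ref{lem:gauge} therefore gives a connection matrix $a_r$ over the neck and $Z$, bounded in $C^1$ by the nearby $L^2$ norm of the curvature.

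Let $J(t)$ be the energy of $A_r$ beyond the slice $\{t\}\times S^3$, including $Z$, and let $F_t$ be the curvature of the restriction to that slice.
Then $J'=-2\norm{F_t}^2$.
Moreover $J$ is the absolute value of the Chern--Simons integral over the slice, computed in a small Coulomb gauge.
Since the eigenvalues of $*_3d_3$ on coexact forms have modulus at least $2$, this gives
\[ J\leq\bigl(\tfrac12+C\norm{F_t}\bigr)\norm{F_t}^2\]
with $C$ depending only on $k$; see \cite[Section 7.3]{DK} or \cite[Section 4.3]{Tsukamoto}.
For small $\varepsilon_1$ we get $J'\leq-3J$, except within a bounded distance of the ends of the neck.
Hence $|a_r|\leq Ce^{-3t/2}$ on the neck and $|a_r|\leq Cr^{3/2}$ on $Z$.
Also $|\omega_r|\leq Ce^{2t}$ on the neck and $|\omega_r|\leq Cr^{-2}$ on $Z$.

Since $\omega_r\wedge F_{A_r}=0$, Stokes' theorem on the union of $Z$ and $\{r\leq|x|\leq\rho\}$ gives
\[ \Bigl|\int_{|x|=\rho}\omega_r\wedge a_r\Bigr|=\Bigl|\int\omega_r\wedge a_r\wedge a_r\Bigr|\leq C\rho.\]
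A subsequence of $a_r$ converges to a connection matrix $a$ for $A$ on the punctured ball, with $|a|\leq C|x|^{1/2}$ in the Euclidean norm.
On the sphere $|x|=\rho$ the form $\iota^*\xi$ restricts to $\rho^{-4}\xi$.
Therefore
\[ \rho^{-4}\Bigl|\int_{|x|<\rho}\xi\wedge(F_A-a\wedge a)\Bigr|=\Bigl|\int_{|x|=\rho}\iota^*\xi\wedge a\Bigr|\leq C\rho.\]
The transformation from this gauge to a smooth one has bounded derivative.
So $F_A$ is continuous at $0$ in this gauge.
Letting $\rho\to0$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
Fix a closed ball $B_0\subset X$.
For positive integers $k,E,m$, let $\cZ$ be the set of metrics which admit an ASD $U(k)$-connection with
\begin{equation}\label{eq:class}
\int_X|F|^2\leq E,\qquad\int_{B_0}|F|\geq1/m.
\end{equation}
By unique continuation, every metric with a non-flat instanton belongs to one of these countably many sets.
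Both conditions pass to Uhlenbeck limits, since an $L^2$ bound prevents concentration in $L^1$.
Hence $\cZ$ is closed.
We show that it has no interior point.

Suppose otherwise.
Then there are a metric $g$ and a compact domain $K\supset B_0$ such that $\cZ$ contains every metric equal to $g$ on $K$.
Some component $V$ of $X\setminus K$ contains infinitely many $Z_j$.
We may assume that $g$ is Euclidean on a ball $D$ with closure in $V$.
Choose a connected precompact open set $U\supset K\cup\overline D$.
After discarding some of the $Z_j$, all of them lie in $V\setminus\overline U$.
Choose a sequence $(x_j,\xi_j)$, with distinct $x_j$, which is dense in the product of $D$ and the unit sphere of $\Lambda^-$.

Fix $n$, and let $X'$ be obtained from $X$ by replacing $Z_1,\dots,Z_n$ with balls.
Extend $g|_{\overline U}$ to $X'$.
Attach $Y_j$ to $X'$ at $x_j$ with the data $r,\xi_j$, for $1\leq j\leq n$.
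Since $V$ is connected, the result is diffeomorphic to $X$ by a map which is the identity on $K$.
So it carries an ASD connection satisfying (\ref{eq:class}).

Let $r\to0$, and take an Uhlenbeck limit $A_n$ over $U$.
Consider disjoint balls around the $x_j$, each with its summand attached.
At most $E/\varepsilon_1$ of these pieces have energy greater than $\varepsilon_1$, and along a subsequence they are always the same pieces.
By Lemma \ref{lem:summand},
\[ \langle F_{A_n}(x_j),\xi_j\rangle=0\quad\text{for all but at most $E/\varepsilon_1$ of the indices $j\leq n$.}\]
Now let $A$ be an Uhlenbeck limit of the $A_n$ over $U$.
Every non-empty open set of pairs $(x,\xi)$ contains infinitely many $(x_j,\xi_j)$.
Hence $\langle F_A(x),\xi\rangle=0$ for all $x\in D$ and all $\xi$.
So $A$ is flat on $D$, and therefore on $U$.
This contradicts $\int_{B_0}|F_A|\geq1/m$.

Thus the metrics without non-flat instantons form a residual set.
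It is non-empty by Baire's theorem, and it is invariant under conformal changes.
Every conformal class contains a complete metric \cite{NO}, which finishes the proof.
\qed

\end{document}
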